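# The Rademacher expansion of modular integrals at weight zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccianti, Chandra, Eberhardt, Hartman and Mizera expressed integrals over the fundamental domain as sums over Ford circles, for integrands that decay like modular forms of negative weight. We prove their expansion under a weaker hypothesis, which asks only for cancellation on average. It holds at weight zero for every unitary multiplier system without almost invariant vectors, and we compute the correction caused by invariant vectors. It follows that the Rademacher series of the one-loop four-graviton amplitude converges to the amplitude at all nonzero real kinematics away from the massive poles. For rational CFT partition functions we prove convergence with a power saving and determine the limit. This explains the shift by $384\pi$ observed numerically for the Monster CFT.

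## 1 Introduction

One-loop closed string amplitudes and averages of 2d CFT partition functions are integrals of a modular invariant function over the fundamental domain $\mathcal F$. We write the integrand as the diagonal of a *kernel* $F(z,w)$ on $\mathbb H\times\mathbb H$. A kernel is holomorphic in $z$, antiholomorphic in $w$, and satisfies $F(\gamma z,\gamma w)=F(z,w)=\overline{F(w,z)}$ for $\gamma\in\Gamma=\mathrm{SL}(2,\mathbb Z)$. We study

$$I[F]=\int_{\mathcal F}\frac{d^2\tau}{(\operatorname{Im}\tau)^2}\,F(\tau,\tau),\tag{1.1}$$

regulated as in [1] by averaging the two $i\varepsilon$ prescriptions [4].

**The Rademacher series.** Let $H$ be the line $i+\mathbb R$, oriented to the right, and let $C_{a/c}$ be the clockwise Ford circle at the reduced fraction $a/c$. Let $\mathcal C\subset\mathbb H$ be the union of $H$ and all Ford circles. With $s(a,c)$ the Dedekind sum, put

$$I_{a/c}=\frac i3\int_H dz\int_{C_{a/c}}d\bar w\,\Big[z+\bar w-\frac{2a}c+12s(a,c)\Big]\frac{F(z,w)}{(z-\bar w)^2},\qquad \mathcal R(X)=\operatorname{Re}\sum_{c\le X}\sum_{\substack{0\le a<c\\(a,c)=1}}I_{a/c}.\tag{1.2}$$

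The integral over $H$ is cut off symmetrically. These are the terms of [1], with $\tau=z$, $\tilde\tau=-\bar w$ and $a\to-a$. For parity symmetric integrands, $\overline{F(z,w)}=F(-\bar z,-\bar w)$, the sum over $a$ is already real. The main result of [1] is that $\mathcal R(X)\to I[F]$ if, for some $\varepsilon>0$,

$$|F(z,w)|\lesssim\Big(\frac{\sqrt{\operatorname{Im}z\operatorname{Im}w}}{|z-\bar w|}\Big)^{\varepsilon}\quad\text{on }\mathcal C\times\mathcal C.\tag{1.3}$$

This is their growth condition, since $(\operatorname{Im}z)^{1/2}|\eta(z)|^2$ is bounded above and below on $\mathcal C$.

**Weight zero.** Two important classes of integrands have $\varepsilon=0$. The first consists of rational CFT partition functions. The numerics of [1] suggest that the series gives the integral for the self-dual boson, but misses it by $384\pi$ for the Monster CFT. The second consists of one-loop string amplitudes. The evaluation of the four-graviton amplitude in [2], which underlies [3], uses the series at $\varepsilon=0$. Its authors support this numerically and describe it as a leap of faith. We settle both cases.

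**Cancellation instead of decay.** Let $h$ be the segment $[i,i+1]$. A *box of size* $Y\ge1$ is the set $\mathcal B$ of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $0<c\le Y$, $a/c\in E$ and $d/c\in E'$. Here $E\subset[0,1]$ and $E'\subset\mathbb R$ are intervals of length at most one, so a box has $O(Y^2)$ elements. A function $g$ *cancels* if there are $C,\delta>0$ with

$$\Big|\sum_{\gamma\in\mathcal B}g(\gamma z)\Big|\le CY^{2-\delta}\quad\text{for all boxes and all }z\in h.\tag{1.4}$$

Put $F_M(z,w)=\sum_{0<|N|\le M}F(z,w+N)/N$. We call $F$ *admissible* if the following hold.

- **(A)** $F$ is bounded on $\mathcal C\times\mathcal C$.
- **(B)** The functions $F(\cdot,w)$, for $w\in\mathcal C$ at distance at least $\frac12$ from $[0,1]$, cancel. So do the functions $F_M(\cdot,w)$ for $w\in h$. The constants $C,\delta$ are independent of $w$ and $M$.
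- **(C)** For $z,w\in\mathcal C$ with $|z|,|w|\le2$, the $F_M$ are uniformly bounded and converge pointwise as $M\to\infty$.

Every kernel obeying (1.3) is admissible (section 2.6). Let $j_0=1$, and for $m\ge1$ let $j_m=q^{-m}+24\sigma(m)+O(q)$ be the weakly holomorphic modular function with this expansion, where $\sigma$ is the divisor sum.

**Main result.** *Let $F=F^\sharp+\sum_{m,n\ge0}A_{mn}\,j_m(z)\overline{j_n(w)}$, where $F^\sharp$ is admissible and $A$ is a finite Hermitian matrix. Then every $I_{a/c}$ exists, $\mathcal R(X)$ converges, and*

$$I[F]=\lim_{X\to\infty}\mathcal R(X)+\frac\pi3A_{00}-8\pi\sum_{n\ge1}\sigma(n)\operatorname{Re}A_{0n}.\tag{1.5}$$

The cutoff on $c$ is sharp, as in numerical work, and no resummation is involved.

**Examples.** We show that the $n$-point Koba–Nielsen integral on the torus is admissible for all nonzero real exponents away from resonances. In particular, the four-graviton series of [2] converges to the amplitude whenever $(s,t)\ne(0,0)$ is real and none of $s,t,u$ is a positive integer, in units $\alpha'=4$.

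Next let $f=\sum_m f_mq^m$ be a weakly holomorphic form of weight zero for a finite-dimensional unitary representation, such as the character vector of a rational CFT. Let $\Pi$ project onto the invariant vectors, and take $F=\langle f(z),f(w)\rangle$. The Bessel series $\mathcal R^{\rm pol}$ that [1] builds from the polar terms of $f$ satisfies

$$\mathcal R^{\rm pol}(X)=I[F]-\frac\pi3\big(\|v\|^2+\|f_0-v\|^2\big)+O(X^{-\delta}),\qquad v=\Pi\Big(f_0-24\sum_{m\in\mathbb Z_{>0}}\sigma(m)f_{-m}\Big),\tag{1.6}$$

for some $\delta>0$. The Monster CFT has $f_0=0$ and $v=-24$, which gives $384\pi$.

**Earlier work.** In one variable, convergence at weight zero goes back to Rademacher [5]; see [6, 7] for other groups and for vector-valued forms. Duke, Imamoḡlu and Tóth [8] found a different Kloosterman series, without Dedekind sums, for inner products of scalar modular functions; see also [9]. Cancellation in Kloosterman sums weighted by a modular symbol is studied in [10]. Our argument keeps an idea of [1], that the Dedekind sum counts pairs of Ford circles. We use it at finite cutoff, where it makes the series bilinear.

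**Outline.** Section 2 proves (1.5), and section 3 treats the examples. Two technical ingredients are in the appendices. Appendix A derives cancellation from a spectral gap, and appendix B continues the Koba–Nielsen integral past its poles.

## 2 Contours and cancellations

The proof has five steps.

1. We express $I[F]$ through a pairing of paths in $\mathcal C$.
2. We replace these paths by paths between consecutive integers.
3. We unfold the Dedekind sum, so that $\mathcal R(X)$ takes the same form.
4. We prove a Rademacher expansion in one variable.
5. We apply it in both variables and remove the cutoff.

The exponent $\delta>0$ may decrease from line to line.

### 2.1 Step 1: A pairing of paths

Put $C_\infty=-H$, so that $\gamma C_x=C_{\gamma x}$ with orientations. The contour $C_x$ runs from an end $x^-$ to an end $x^+$. A path $[u,v]$ runs in $\mathcal C$, and it may end at $x^\pm$ by following $C_x$. An endpoint written as $x$ means the average of the two choices. Define

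$$K=\frac{F(z,w)}{(z-\bar w)^2},\qquad B(p,q)=\int_pdz\int_qd\bar w\,K,\qquad\beta=\operatorname{Im}B.$$

By (A), the integral converges absolutely unless $p$ and $q$ end at a common cusp. By Cauchy's theorem it depends only on the endpoints. The symmetries of $F$ give

$$\beta(\gamma p,\gamma q)=\beta(p,q)=-\beta(q,p).\tag{2.1}$$

Let $Uz=1/(1-z)$. It permutes the cusps $0\to1\to\infty$ and the points $i\to\frac{1+i}2\to1+i$ cyclically. The gap $\Delta$ between $H$, $C_0$ and $C_1$ has clockwise boundary $h,U^2h,Uh$, so $h+Uh+U^2h=0$. We claim that, with $r=[i,\infty]$,

$$I[F]=2\beta(h,r)+\tfrac23\beta(h,Uh).\tag{2.2}$$

This is a relative of Haberland's formula [11]. We let the $i\varepsilon$ contour turn at $\operatorname{Im}\tau=1$. A larger height gives the same value whenever $F$ is bounded on the intervening strips, as it is in our examples.

The measure is $-2i\,dz\wedge d\bar w/(z-\bar w)^2$. Put $t=\int_hdz\int_{[i,z]}d\bar w\,K$. The average of the two Lorentzian tails is

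$$-2i\int_hdz\int_{[z,\infty]}d\bar w\,K=-2i\,[B(h,r)-t].$$

The rest of $\mathcal F$ is covered three times by $\Delta$. On $\Delta$ the integrand is $2i\,d(Q\,dz)$, where $Q(z)=\int_{[i,z]}K\,d\bar w$. By Stokes' theorem this part contributes

$$-\tfrac{2i}3\,[3t+B(U^2h,h)-B(Uh,Uh)].$$

Adding the two parts and taking the real part gives (2.2).

### 2.2 Step 2: Moving to paths between integers

Let $\mathcal C_0$ be the union of the $C_x$ with $x\in[0,1]$. Put

$$h_N=h+N,\qquad\ell_N=[N+i,N],\qquad p_N=[N,N+1]=h_N+\ell_{N+1}-\ell_N.$$

For a path $q$ in $\mathcal C_0$ define

$$\begin{aligned}D_M(q)&=\sum_{|N|\le M}\int_{h_N}dz\int_qd\bar w\,(z+\bar w-1)K\\&=\int_hdz\int_qd\bar w\,\Big[\overline{F_M(w,z)}+\sum_{|N|\le M}\varphi_N\,F(z+N,w)\Big].\end{aligned}\tag{2.3}$$

Here $\varphi_N=\frac{z+N+\bar w-1}{(z+N-\bar w)^2}-\frac1N$, with $\frac1N$ omitted for $N=0$. Both $\varphi_N$ and its Lipschitz constant in $w$ are $O(1/(1+N^2))$. By (A) and (C), the limit $D(q)=\lim_MD_M(q)$ exists. So does $I_{a/c}$, and bounded shifts of the cutoff change neither.

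We claim that

$$I[F]=-\frac13\operatorname{Im}D(p_0)-\frac23\sum_{N\ge2}(N-1)\,\beta(p_0,p_N).\tag{2.4}$$

Write $t_N=\beta(h,h_N)$, $u_N=\beta(h,\ell_N)$ and $v_N=\beta(\ell_0,\ell_N)$. All three are $O(N^{-2})$. By (2.1),

$$\sum_{N\ge1}t_N=\beta(h,r),\qquad\sum_{N\in\mathbb Z}u_N=\beta(H,\ell_0).$$

Split $p_0=h+(\ell_1-\ell_0)$ in $D_M(p_0)$. For the piece $h$, conjugate the term $-N$, exchange $z$ and $w$, and translate by $N$. The result is the term $N$ minus $2NB(h_N,h)$. For the piece $\ell_1-\ell_0$, translate $\ell_1$ to $\ell_0$. This gives

$$\operatorname{Im}D_M(p_0)=-2\sum_{N=1}^MNt_N+2\beta(H,\ell_0)+O(1/M).$$

Next, for $N\ge2$,

$$\beta(p_0,p_N)=t_N+(u_{N+1}-u_N)+(u_{-N}-u_{1-N})+(2v_N-v_{N-1}-v_{N+1}).$$

Summation by parts gives

$$\sum_{N=2}^M(N-1)\beta(p_0,p_N)=\sum_{N=1}^M(N-1)t_N-\beta(H,\ell_0)+u_0+u_1-v_1+O(1/M).$$

Hence the right side of (2.4) converges and equals $\frac23[\beta(h,r)-u_0-u_1+v_1]$.

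Now $\ell_0=Ur-Uh$ and $\ell_1=U^2r$. The map $z\mapsto-1/z$ exchanges $r$ and $\ell_0$, so $\beta(r,\ell_0)=0$, that is, $\beta(r,Ur)=\beta(r,Uh)$. Therefore

$$\begin{aligned}u_0+u_1&=\beta(U^2h+Uh,r)-\beta(h,Uh)=-\beta(h,r)-\beta(h,Uh),\\v_1&=\beta(r,Ur)-\beta(U^2h,r)=\beta(r,Uh+U^2h)=\beta(h,r).\end{aligned}$$

Comparison with (2.2) proves (2.4). As a check, $F=1$ has $D(p_0)=-i\pi$ and $\beta(p_0,p_N)=0$, which gives $I=\pi/3$.

### 2.3 Step 3: Unfolding the Dedekind sum

Suppose the geodesic from a cusp $x$ to a cusp $x'$ crosses two sides of a Farey triangle. Call their common vertex a pivot. Let $\Psi(x,x')$ be the number of such triangles with pivot on the left, minus the number with pivot on the right. It is $\Gamma$-invariant. For $0<a<c$, with $a^*\in(0,c)$ the inverse of $a$ modulo $c$,

$$\Psi(\infty,a/c)=\frac{a+a^*}c-12s(a,c)-1.\tag{2.5}$$

This is a form of the continued fraction formula for Dedekind sums [12], and it has a short proof. Both sides vanish at $\frac12$ and are odd under $x\mapsto1-x$. For $2a<c$, the left side increases by one when $a/c$ is replaced by $a/(c-a)$, because this removes the triangle $(0,\frac12,1)$. By reciprocity the right side equals $\frac{b-c}a+12s(c,a)+2$, where $0\le b<a$ and $bc\equiv-1\bmod a$. This also increases by one, and induction on $c$ gives (2.5).

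A prime on a sum over an interval will mean that the endpoints have weight $\frac12$. Inserting (2.5) in (1.2) gives

$$\mathcal R(X)=-\frac13\operatorname{Im}{\sum_{\substack{x\in[0,1]\\c\le X}}}'D(C_x)-\frac13\sum_{\substack{0<x<1\\c\le X}}\Big(\Psi(\infty,x)-\frac{a^*-a}c\Big)\beta(C_\infty,C_x).$$

The pairs $(\infty,x)$ with $x\in[0,1)$ represent the orbits of ordered pairs of distinct cusps. The denominator of $x$ is the invariant $|ac'-a'c|$ of a general pair $(a/c,a'/c')$ in the orbit. Reversing a pair sends $a/c$ to $-a^*/c$ modulo 1. This flips the sign of $\beta$ and preserves $(a^*-a)/c$. So the term $(a^*-a)/c$ drops out, and also

$$\sum_{0<x<1,\ c\le X}\beta(C_\infty,C_x)=0,\qquad\beta(C_\infty,C_0)=0.\tag{2.6}$$

The group $\mathrm{PSL}(2,\mathbb Z)$ acts simply transitively on Farey triangles with a marked vertex. Move each triangle counted by $\Psi$ to $(\infty,0,1)$, with pivot $\infty$. Left pivots become the pairs $x<0$, $x'>1$, and right pivots become their reverses. The sum of $\Psi\beta$ is therefore twice the sum of $\beta(C_x,C_{x'})$ over $x<0$, $x'>1$ with $cc'(x'-x)\le X$.

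We may include $x=0$ and $x'=1$ with weight $\frac12$, because $U^{\mp1}$ turns the added terms into (2.6). Cutting both half-lines into unit intervals gives the exact identity

$$\mathcal R(X)=-\frac13\operatorname{Im}{\sum_{\substack{x\in[0,1]\\c\le X}}}'D(C_x)-\frac23\sum_{N\ge2}(N-1)\,b_N(X),\tag{2.7}$$

$$b_N(X)={\sum_{x\in[0,1]}}'\ {\sum_{x'\in[N,N+1]}}'\ \mathbf 1_{cc'(x'-x)\le X}\ \beta(C_x,C_{x'}).$$

This is (2.4) with each path replaced by a finite set of Ford circles.

### 2.4 Step 4: The expansion in one variable

Let $\|\varphi\|$ be the supremum plus the Lipschitz constant of $\varphi$ on $\overline{\mathcal C_0}$, assumed finite. Suppose that $g$ is bounded on $\mathcal C_0$ and cancels, or that $g=j_m$ with $m\ge1$. We prove two statements.

**(i)** For $\frac12\le Y\le Y'\le2Y$ and any interval $E\subset[0,1]$,

$$\Big|\sum_{x\in E,\ Y<c\le Y'}\int_{C_x}g\varphi\,dz\Big|\lesssim Y^{-\delta}\|\varphi\|.$$

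The same holds with an extra constraint $c|x-x_0|\le Z$, uniformly in $Z$ and in real $x_0$ at distance at least 1 from $[0,1]$.

**(ii)** If $g$ and $\varphi$ are holomorphic on $\mathbb H$, then

$$\lim_{Y\to\infty}{\sum_{x\in[0,1],\ c\le Y}}'\ \int_{C_x}g\varphi\,dz=\int_{p_0}g\varphi\,dz.$$

We use the standard consequence of Weil's bound for Kloosterman sums,

$$\#\mathcal B=\frac3{\pi^2}|E||E'|\,Y^2+O(Y^{2-\delta}).\tag{2.8}$$

#### 2.4.1 Functions that cancel

The circle $C_x$ is the sum of the arcs $-\gamma h$ over $\gamma\infty=x$, $c>0$. Each arc contributes

$$-\int_h\frac{g(\gamma z)\,\varphi(\gamma z)}{c^2(z+d/c)^2}\,dz,\qquad\varphi(\gamma z)=\varphi(a/c)+O(c^{-2}\|\varphi\|).\tag{2.9}$$

Group the arcs by $k=\lfloor d/c\rfloor$. The weight $\varphi(a/c)\,c^{-2}(z+d/c)^{-2}$ is a product of functions of bounded variation in the three box coordinates. Partial summation from (1.4) bounds group $k$ by $Y^{-\delta}\|\varphi\|/(1+k^2)$, which proves the first part of (i).

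For the constraint, cut $[0,1]$ into intervals of length $\eta=Y^{-\delta/2}$, and freeze $Z/|x-x_0|$ on each. In each interval this affects $O(\eta^2Y^2)$ circles of length $O(Y^{-2})$. The total is $\lesssim\eta^{-1}(Y^{-\delta}+\eta^2)\|\varphi\|$, as required. All constants depend only on $\sup|g|$ and on those in (1.4).

For (ii), consider the gaps $\gamma\Delta$ whose three circles belong to $\mathcal C_0$. The chain $\sum'_{c\le Y}C_x-p_0$ is equivalent to the sum of those sides $-\gamma h$ of these gaps that have $c\le Y$. The three circles around $\gamma\Delta$ have denominators $c$, $|d|$ and $|c+d|$. If all three are at most $Y$, the sides cancel by Cauchy's theorem. Only arcs with

$$c\le Y<\max(|d|,|c+d|)\tag{2.10}$$

remain. Those with $c=1$ have total length $O(1/Y)$.

In group $k$, condition (2.10) forces $c>Y/(|k|+2)$. By (2.9), this group is $O(\log(|k|+3)/(1+k^2))$, uniformly in $Y$. It therefore suffices to treat a fixed $k$. Up to a negligible error, the weight is then $Y^{-2}$ times a bounded Riemann integrable function of $(a/c,c/Y,d/c)$. Approximate it by step functions. Equation (2.8) controls the approximation error, and (1.4) shows that the limit is zero.

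#### 2.4.2 The functions $j_m$

Here $g(\gamma z)=g(z)$. We repeat the argument with (2.8) in place of (1.4). Each sum becomes an integral with density $\frac6{\pi^2}c\,dc\,d(a/c)\,d(d/c)$, with the same errors as before. In (i) the integral vanishes, because $\int_{\mathbb R}(z+t)^{-2}dt=0$.

In (ii) the remainder tends to $\mu_m\int_0^1\varphi\,dx$, with $\mu_m$ independent of $\varphi$. To find $\mu_m$, take $\varphi=1$. A residue gives $\int_{C_{a/c}}j_m\,dz=4\pi^2m\,c^{-2}e^{2\pi ima^*/c}$. The Dirichlet series of Ramanujan sums then gives

$$\sum_c\sum_a\int_{C_{a/c}}j_m\,dz=\frac{4\pi^2\sigma(m)}{\zeta(2)}=24\sigma(m)=\int_{p_0}j_m\,dz.\tag{2.11}$$

Thus $\mu_m=0$. This is the reason for our choice of constant term in $j_m$.

### 2.5 Step 5: Removing the cutoff

By linearity we may treat the parts of $F$ separately. First let $F$ be admissible, or equal to $\sum_{m,n\ge1}A_{mn}j_m\overline{j_n}$. In the second case $F_M=0$. In both cases (A) and (C) hold, and Step 4 applies to the functions listed in (B). We show that (2.7) tends to (2.4).

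#### 2.5.1 First term

For fixed $M$, statement (ii) gives $\sum'_{c\le X}D_M(C_x)\to D_M(p_0)$. Apply (i) in $w$ to the complex conjugate of each term in (2.3). It bounds each dyadic block $c\sim Y$ by $O(Y^{-\delta})$, uniformly in $M$. The error at cutoff $X$ is therefore $O(X^{-\delta})$ uniformly in $M$, and

$${\sum_{c\le X}}'D(C_x)=D(p_0)+O(X^{-\delta}).$$

#### 2.5.2 Second term

Split $b_N(X)$ into dyadic blocks $c\sim Y$, $c'\sim Y'$. Apply (i) in the variable with the larger denominator. The function $(z-\bar w)^{-2}$ has norm $O(N^{-2})$, and the circles in the other block have total length $O(1)$. So the block is $O(N^{-2}\max(Y,Y')^{-\delta})$, with or without the cutoff.

Without the cutoff, the blocks form an absolutely convergent series. Two applications of (ii) identify its sum as $\beta(p_0,p_N)$. The cutoff affects only blocks with $YY'\gtrsim X/N$. Hence

$$b_N(X)=\beta(p_0,p_N)+O\big(N^{-2}(N/X)^\delta\big),\qquad2\le N\le X.$$

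Fix a small $\theta>0$. The range $N\le\theta X$ then contributes an error $O(\theta^\delta)$ to (2.7).

For $N>\theta X$, write $x'=N+x''$. Only the $O(\theta^{-4})$ pairs $(x,x'')$ with $cc'\le2/\theta$ occur, and for these the cutoff reads $N\le X/cc'+O(1)$. Moreover,

$$(N-1)B(C_x,C_{N+x''})=\frac1N\int_{C_x}dz\int_{C_{x''}}d\bar w\,F(z,w+N)+O(N^{-2}).$$

Complex conjugation of the integral exchanges $x$ and $x''$ and replaces $w+N$ by $w-N$. Therefore

$$\sum_{N>\theta X}(N-1)b_N(X)=\frac1{2i}{\sum_{\substack{x,x''\in[0,1]\\cc'\le1/\theta}}}'\ \int_{C_x}dz\int_{C_{x''}}d\bar w\,\big(F_{X/cc'}-F_{\theta X}\big)+O\Big(\frac1{\theta^5X}\Big).\tag{2.12}$$

By (C) this tends to zero as $X\to\infty$. Letting $\theta\to0$ afterwards proves $\mathcal R(X)\to I[F]$.

The same conjugation shows that the tail $N>M$ of the sum in (2.4) is $\frac1{2i}\int_{p_0}\int_{p_0}(F_\infty-F_M)+O(1/M)$. So if $F_M-F_\infty=O(M^{-\delta})$ uniformly, we may take $\theta$ to be a small negative power of $X$, and

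$$\mathcal R(X)=I[F]+O(X^{-\delta}).\tag{2.13}$$

#### 2.5.3 The correction term

It remains to treat the entries of $A$ with an index zero. For a weakly holomorphic modular function $g$, the regulated integral is $\frac\pi3[E_2g]_{q^0}$, where $E_2=1-24\sum\sigma(n)q^n$ [13]. This vanishes for $j_m$ with $m\ge1$, so these entries contribute $\frac\pi3A_{00}$ to $I[F]$.

A term independent of $w$ has $I_{a/c}=0$ by Cauchy's theorem. For a term $\overline{g(w)}$ independent of $z$, the symmetric integral over $H$ equals $-i\pi$, so

$$I_{a/c}=\frac\pi3\,\overline{\int_{C_{a/c}}g\,dw}.\tag{2.14}$$

By (2.11), these terms sum to $8\pi\sigma(n)$ for $g=j_n$. This completes the proof of (1.5). ∎

### 2.6 Further comments

**Negative weight.** Assume (1.3), without loss of generality with $\varepsilon<1$. Then (A) is clear. For $z$, $w$ and $\gamma$ as in (B), we have $|F(\gamma z,w)|\lesssim c^{-\varepsilon}(1+|w|)^{-\varepsilon}$. Conditions (B) and (C) follow by summing absolute values. So (1.5) contains the formula of [1].

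**The imaginary part.** The two Lorentzian tails in Step 1 differ from their average by $\mp iB(H,h)=\mp iB(H,p_0)$. For admissible $F$, Step 4 expands this as $\mp i\sum'B(H,C_x)$. Each $i\varepsilon$ prescription therefore has a convergent expansion. For parity symmetric $F$ it is the sum of the $I_{a/c}$ with $s(a,c)$ replaced by $s(a,c)\mp\frac14$.

**Scope.** We have not optimized $\delta$. We make no claim for kernels that are unbounded on $\mathcal C\times\mathcal C$, as happens at positive weight.

## 3 Applications

### 3.1 Unitary multiplier systems

Let $\rho$ be a unitary representation of $\Gamma$ on a separable Hilbert space. Call it *gapped* if it has no almost invariant vectors. This means that no sequence of unit vectors satisfies $\rho(\gamma)v_k-v_k\to0$ for the generators $\gamma=S,T$. Appendix A shows that a gapped representation obeys

$$\Big\|\sum_{\gamma\in\mathcal B}\rho(\gamma)\Big\|\lesssim Y^{2-\delta}.\tag{3.1}$$

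The partial sums of $\sum_N\sin(N\phi)/N$ are uniformly bounded and converge for every $\phi$. By the spectral theorem, the operators

$$\Lambda_M=\sum_{0<|N|\le M}\rho(T)^N/N\tag{3.2}$$

are uniformly bounded and converge strongly.

Let $f$ be holomorphic with $f(\gamma z)=\rho(\gamma)f(z)$, and put $F=\langle f(z),f(w)\rangle$, with the inner product linear in the first slot. The norm of $f$ is modular invariant, so it is bounded on $\mathcal C=\Gamma h$. Also $F_M=\langle f(z),\Lambda_Mf(w)\rangle$. Conditions (A), (B) and (C) follow from (3.1) and (3.2). Thus *$F$ is admissible whenever $\rho$ is gapped.*

### 3.2 Rational CFT partition functions

Let $\rho$ be finite-dimensional and $f$ weakly holomorphic. By compactness of the unit sphere, $\rho$ is gapped on the complement of its invariant vectors. With $v$ as in (1.6), the invariant part of $g=f-v$ is $\sum_{m\ge1}\Pi f_{-m}\,j_m$.

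The kernel $G=\langle g(z),g(w)\rangle$ therefore has no correction term in (1.5), and

$$I[F]=I[G]+\tfrac\pi3\|v\|^2.$$

Since $\rho(T)$ has finitely many eigenvalues, $\Lambda_M$ converges at rate $1/M$. So (2.13) applies to $G$.

Expand $g(z)$ in powers of $q$ in (1.2). Positive powers vanish on raising the contour. Negative powers give the Bessel integrals evaluated in section 3.1 of [1], which in our conventions read

$$I^{\rm pol}_{a/c}=\frac{8\pi^3}{3c^2}\sum_{m,n>0}\langle f_{-m},\rho(\gamma)f_{-n}\rangle\,e^{-2\pi i\frac{ma+nd}c}\Big[n(J_0-J_2)-12ic\sqrt{mn}\,s(a,c)J_1\Big].\tag{3.3}$$

Here $\gamma\infty=a/c$, the exponents $m,n$ need not be integers, and the Bessel functions have argument $4\pi\sqrt{mn}/c$. The series $\mathcal R^{\rm pol}$ is formed from these terms as in (1.2). It is the same for $f$ and $g$.

The constant term also contributes. By (2.14) it adds $\frac\pi3\langle g_0,\int_{C_{a/c}}g\,dw\rangle$. The function $\langle g(w),g_0\rangle$ is periodic, and Step 4 applies to it. These contributions therefore sum to $\frac\pi3\|g_0\|^2+O(X^{-\delta})$. Since $g_0=f_0-v$, this proves (1.6).

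A symmetric non-diagonal modular invariant is a difference of two positive matrices commuting with $\rho$, so it is covered by linearity.

#### 3.2.1 Central charge below 24

In a unitary theory with $c_{\rm CFT}<24$, no character has a pole of integer order. Then $v=\Pi f_0$, and the correction in (1.6) is $\frac\pi3\|f_0\|^2$. Hence

$$I[F]=\lim_{X\to\infty}\mathcal R^{\rm pol}(X)+\frac\pi3\,\#\Big\{\text{states with }L_0=\bar L_0=\frac{c_{\rm CFT}}{24}\Big\}.\tag{3.4}$$

This makes precise the expectation in [1] that trouble comes from states of twist $c_{\rm CFT}/24$. The self-dual boson has no such state, so its series converges to the integral, as conjectured there. At $R^2=6$, in the conventions of [1], the two states of momentum $\pm1$ and zero winding qualify. There the series falls short by $2\pi/3$.

#### 3.2.2 Monster CFT

For $f=q^{-1}+\mathcal N+O(q)$ we have $v=\mathcal N-24$, so

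$$\lim_{X\to\infty}\mathcal R^{\rm pol}(X)=I[F]-\frac\pi3\big[(\mathcal N-24)^2+24^2\big].\tag{3.5}$$

At $\mathcal N=0$ the shift is $384\pi$, the value found numerically in [1]. The shift is at least $192\pi$, so no choice of constant term removes it.

### 3.3 One-loop string amplitudes

#### 3.3.1 The kernel

For $\xi=(x,y)\in\mathbb R^2/\mathbb Z^2$ with $0<y<1$, and $B_2(y)=y^2-y+\frac16$, put

$$L(z;\xi)=\pi izB_2(y)+\sum_{m\ge0}\Big[\log\big(1-e^{2\pi i(x+(m+y)z)}\big)+\log\big(1-e^{2\pi i(-x+(m+1-y)z)}\big)\Big].$$

Up to an imaginary term independent of $z$, this is the logarithm of $e^{\pi izy^2}\vartheta_1(x+zy|z)/\eta(z)$. Put $\mathcal G(z,w;\xi)=L(z;\xi)+\overline{L(w;\xi)}$. At $w=z$ this is minus the torus Green function. It is periodic in $\xi$ and invariant under $z\mapsto\gamma z$, $\xi\mapsto\gamma\xi=(ax-by,\,dy-cx)$. By analyticity both properties extend to all $(z,w)$, and $\mathcal G$ is smooth for $\xi\neq0$.

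Let $\mathbb T=(\mathbb R^2/\mathbb Z^2)^{n-1}$, and set $\xi_n=0$. Define

$$F_\lambda(z,w)=\int_{\mathbb T}W(z,w)\,d\xi,\qquad W(z,w)=\exp\sum_{i<j}\lambda_{ij}\,\mathcal G(z,w;\xi_i-\xi_j),\tag{3.6}$$

by meromorphic continuation from $\operatorname{Re}\lambda_{ij}>0$. Call $\lambda$ *non-resonant* if, for every set $\Sigma$ of at least two punctures,

$$\lambda_\Sigma+|\Sigma|-1\notin\mathbb Z_{\le0},\qquad\lambda_\Sigma=\sum_{i<j\in\Sigma}\lambda_{ij}.$$

We show that *$F_\lambda$ is admissible for every real non-resonant $\lambda\ne0$.*

#### 3.3.2 The spectral gap

Put $\psi(z;\xi)=\exp\sum\lambda_{ij}L(z;\xi_i-\xi_j)$, so that $W=\psi(z)\overline{\psi(w)}$. The ratio $\chi(\gamma,\xi)=\psi(\gamma z;\gamma\xi)/\psi(z;\xi)$ is holomorphic in $z$ and has modulus one, so it does not depend on $z$. Hence

$$(\rho(\gamma)v)(\gamma\xi)=\chi(\gamma,\xi)\,v(\xi)$$

defines a unitary representation on $L^2(\mathbb T)$.

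It has no invariant vector. On a Fourier mode $e^{2\pi ik\cdot x}v_k(y)$, the operator $\rho(T)$ acts as multiplication by

$$\exp\Big(2\pi ik\cdot y+\pi i\sum\lambda_{ij}B_2(\{y_i-y_j\})\Big).$$

The exponent is piecewise polynomial. Its quadratic part is proportional to $\sum\lambda_{ij}(y_i-y_j)^2$, which is nonzero because these squares are linearly independent. So the multiplier equals 1 only on a null set.

We exclude almost invariant vectors by an argument of Schmidt [14]. The untwisted action on functions of mean zero permutes the Fourier modes with cyclic stabilizers. It is therefore weakly contained in the regular representation, and it is gapped because $\Gamma$ is not amenable.

Suppose that $v_k$ is almost invariant under $\rho$. Then $|v_k|$ is almost invariant under the untwisted action, so $|v_k|\to1$ in $L^2$. We may thus assume $|v_k|=1$. The phases $\chi$ cancel in $v_k\bar v_l$, so its distance from the constants tends to zero as $k,l\to\infty$. Hence $v_k$ is Cauchy modulo phases. A rephased subsequence converges to an invariant unit vector, which is a contradiction. So $\rho$ is gapped.

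#### 3.3.3 Admissibility

When the integral (3.6) converges at $w=z$, we have $\psi(z)\in L^2(\mathbb T)$ and section 3.1 applies. Beyond the first pole we need a substitute. Put

$$\alpha=1-\frac{2i\operatorname{Im}z}{z-\bar w},\qquad\alpha'=1-\frac{2i\operatorname{Im}w}{z-\bar w},\qquad\kappa=\frac{2i\sqrt{\operatorname{Im}z\operatorname{Im}w}}{z-\bar w}.\tag{3.7}$$

All three have modulus at most one. Appendix B proves that, for $z,w\in h$ and $\gamma,\gamma'\in\Gamma$,

$$F_\lambda(\gamma z,\gamma'w)=\sum_lm_l(\gamma z,\gamma'w)\,e^{ik_l\arg(cz+d)+ik_l'\arg(c'w+d')}\,\big\langle\rho(\gamma)f_l(z),\rho(\gamma')g_l(w)\big\rangle.\tag{3.8}$$

The sum is finite, $k_l$ and $k_l'$ are integers, and $m_l$ is a polynomial in $\alpha,\alpha',\kappa$. The vectors $f_l,g_l\in L^2(\mathbb T)$ have bounded norm on $h$.

Condition (A) is immediate. Write $m_l=m_l^\infty+\tilde m_l$, where $m_l^\infty$ is the value at $(\alpha,\alpha',\kappa)=(1,1,0)$.

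For the constant part, the phase is a function of $d/c$ of bounded variation, and replacing $\gamma'$ by $T^N\gamma'$ leaves it unchanged. So (B) and (C) follow from (3.1), (3.2) and partial summation.

For the remaining part, take $w$ as in (B). Then

$$\tilde m_l(\gamma z,w)=\tilde m_l(a/c,w)+O\Big(\frac1{c(1+|w|)}\Big),$$

and $\tilde m_l(\cdot,w)$ has Lipschitz norm $O(1/(1+|w|))$ on $[0,1]$. Partial summation gives (1.4) with an extra factor $1/(1+|w|)$. This factor makes the sum over $N$ in $F_M$ converge absolutely, which gives (B). Condition (C) follows from $\tilde m_l(z,w+N)=O(1/|N|)$ for bounded $z,w$. Thus $F_\lambda$ is admissible.

#### 3.3.4 Four gravitons

Take $n=4$ and $\lambda_{ij}=-s_{ij}$, with $s+t+u=0$. The factors of $\eta$ cancel, and $F_\lambda/(\operatorname{Im}\tau)^2$ is the complexified integrand of [2, section 3.2]. It is parity symmetric, by the substitution $x_i\to-x_i$, and $I[F_\lambda]=\operatorname{Re}A(s,t)$.

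Momentum conservation gives $\lambda_\Sigma=0$ for $|\Sigma|=3,4$, so only pairs can be resonant. By (1.5),

$$\operatorname{Re}A(s,t)=\lim_{X\to\infty}\sum_{c\le X}\sum_{\substack{0\le a<c\\(a,c)=1}}I_{a/c},\qquad(s,t)\in\mathbb R^2\setminus\{0\},\quad s,t,u\notin\mathbb Z_{>0}.\tag{3.9}$$

This is eq. (3.10) of [2]. The expansion of the imaginary part follows from section 2.6. We do not obtain a rate of convergence here, and we do not revisit the evaluation of the individual terms in [2].

The origin must be excluded. There $F=1$, every term vanishes, and the integral is $\pi/3$. This is consistent with the slow convergence at low energies reported in [2, 3].

## A Cancellation from a spectral gap

We prove (3.1) by the standard method of counting through mixing [15, 17]. Let $G=\mathrm{SL}(2,\mathbb R)$. We use two known facts. First, the functions of mean zero in $L^2(\Gamma\backslash G)$ contain no almost invariant vectors. Second, any unitary representation $\pi$ of $G$ without almost invariant vectors satisfies

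$$|\langle\pi(g)\Phi,\Phi'\rangle|\lesssim\|g\|^{-\delta_0}\,\mathcal S(\Phi)\,\mathcal S(\Phi')\tag{A.1}$$

for some $\delta_0>0$ and a Sobolev norm $\mathcal S$ of fixed order [16].

### A.1 The induced representation

Let $\pi$ act by right translation on the functions with $\Phi(\gamma g)=\rho(\gamma)\Phi(g)$ that are square integrable on $\Gamma\backslash G$. Suppose that $\Phi_k$ are almost invariant unit vectors. Their pointwise norms are almost invariant too, so by the first fact they converge in $L^2$ to a positive constant.

Take a compact set $Q\subset G$ containing $O\cup SO\cup TO$ for some nonempty open set $O$. Almost invariance gives

$$\int_Q\int_Q\|\Phi_k(g)-\Phi_k(g')\|^2\,dg\,dg'\to0.$$

So $\Phi_k-v_k\to0$ in $L^2(Q)$, where $v_k$ is the mean over $Q$, and $\|v_k\|$ stays away from zero. Equivariance gives $\rho(\gamma)v_k-v_k\to0$ for $\gamma=S,T$. This contradicts the gap, so (A.1) holds for $\pi$.

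### A.2 Thickening the box

It suffices to treat $Y/2<c\le Y$. After right multiplication by a power of $T$ we may assume $E'\subset[0,2]$. Let $\mathcal B_{\mathbb R}\subset G$ be defined by the same inequalities. It has volume $O(Y^2)$, and its elements have norm $\gtrsim Y$.

Let $\phi\ge0$ be a smooth bump of integral one, supported within $\eta$ of the identity. For a unit vector $v$ put $\Phi_v(g)=\sum_\gamma\phi(\gamma^{-1}g)\rho(\gamma)v$. Then $\mathcal S(\Phi_v)\lesssim\eta^{-p}$ for a fixed $p$. Unfolding gives

$$\int_{\mathcal B_{\mathbb R}}\langle\pi(g)\Phi_v,\Phi_{v'}\rangle\,dg=\sum_\gamma\langle\rho(\gamma)v,v'\rangle\iint\phi(k)\phi(k')\,\mathbf 1_{k^{-1}\gamma k'\in\mathcal B_{\mathbb R}}\,dk\,dk'.$$

Multiplication by $k^{-1}$ and $k'$ moves $(a/c,c/Y,d/c)$ by $O(\eta)$. The weight on the right is therefore the indicator of the box, except within $O(\eta)$ of its boundary. For $\eta\ge1/Y$ that region contains $O(\eta Y^2)$ matrices, since either $(a,c)$ or $(c,d)$ determines $\gamma$ there up to $O(1)$ choices. By (A.1),

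$$\Big|\sum_{\gamma}\langle\rho(\gamma)v,v'\rangle\Big|\lesssim Y^2\big(\eta+\eta^{-2p}Y^{-\delta_0}\big),$$

where the sum runs over the dyadic box. Taking $\eta$ to be a small negative power of $Y$ proves (3.1).

## B Continuing the Koba–Nielsen integral

We prove (3.8) by Bernstein's method of integration by parts. The derivatives are arranged so that all coefficients stay bounded as $z$ and $w$ separate.

### B.1 Ladder operators

Put $u_i=x_i+zy_i$. Near a point of $\mathbb T$, let $P$ be the product of the $u_{ij}=u_i-u_j$ over the pairs that collide there, with lifts chosen so that these vanish at the collision. For $M\in\mathbb Z$, let $\mathcal E^M_z$ consist of the functions that are locally $P^M$ times a smooth function. For $i<n$ define

$$V_i^z=\frac{\partial_{y_i}-z\partial_{x_i}}{\sqrt{\operatorname{Im}z}},\qquad R_i^z=\overline{V^z_i}+\big(\overline{V^z_i}\log W(z,z)\big).$$

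The field $V_i^z$ annihilates every $u_j$, so it preserves $\mathcal E_z^M$. Direct differentiation gives

$$(\partial_y-\bar w\partial_x)\,\mathcal G(z,w;x,y)=(z-\bar w)\Big[\frac{\vartheta_1'}{\vartheta_1}(x+zy|z)+2\pi iy\Big].\tag{B.1}$$

In particular $V^z\overline{V^z}\mathcal G(z,z)=-4\pi$ away from $\xi=0$. So $[V_i^z,R_j^z]$ is a constant, linear in $\lambda$ and independent of $z$.

For functions $\phi\in\mathcal E_z^{M}$ and $\phi'\in\mathcal E_w^{M'}$, put $(\phi,\phi')=\int_{\mathbb T}\phi\,\overline{\phi'}\,W(z,w)$. From (3.7) and (B.1),

$$\overline{V_i^z}=\alpha V_i^z+\kappa\overline{V_i^w},\qquad\overline{V_i^z}\log W(z,z)=\kappa\,\overline{V_i^w}\log W(z,w).$$

For large real $\lambda_{ij}$ the integral of $\overline{V_i^w}(\phi\overline{\phi'}W)$ vanishes. This gives the first of the following identities, and the second is its conjugate:

$$\begin{aligned}(R_i^z\phi,\phi')&=\alpha\,(V_i^z\phi,\phi')-\kappa\,(\phi,V_i^w\phi'),\\(\phi,R_i^w\phi')&=\alpha'(\phi,V_i^w\phi')-\kappa\,(V_i^z\phi,\phi').\end{aligned}\tag{B.2}$$

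### B.2 Raising the exponents

Locally the collision locus is a product of braid arrangements, which is a free arrangement. Its irreducible flats correspond to the subsets $\Sigma$, with $|\Sigma|\ge2$, of each colliding cluster. Write $u^\lambda=\prod u_{ij}^{\lambda_{ij}}$. Maisonobe's theorem [18, Théorème 2] provides a differential operator $\mathcal D$, polynomial in $u$, $\partial_u$ and $\lambda$, such that

$$b(\lambda)\,u^\lambda=\mathcal D\,(Pu^\lambda),\qquad b(\lambda)=\prod_\Sigma\prod_{k=0}^{(|\Sigma|-1)(|\Sigma|-2)}\big(\lambda_\Sigma+|\Sigma|-1+k\big).\tag{B.3}$$

For non-resonant $\lambda$, the value of $b$ is nonzero, and it stays nonzero when all exponents are raised by a positive integer.

In a chart, $R_i^z$ equals $2i\sqrt{\operatorname{Im}z}\;u^{-\lambda}\partial_{u_i}u^\lambda$ plus a smooth function. Multiply (B.3) by a cutoff function and commute all the $R_i^z$ to the left. Repeat this $M$ times, raising the exponents each time, and sum over a partition of unity. The result is a finite decomposition

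$$1=\sum_\nu(R^z)^\nu\phi_\nu,\qquad\phi_\nu\in\mathcal E_z^M.\tag{B.4}$$

The smooth factors of the $\phi_\nu$ depend smoothly on $z$. They are rational in $\lambda$ and regular at non-resonant points.

Insert (B.4) in both slots of $F_\lambda=(1,1)$. Use (B.2) to remove one operator $R$, and commute the resulting $V$ to the right. By induction on the number of $R$'s,

$$F_\lambda(z,w)=\sum_lm_l(\alpha,\alpha',\kappa)\,\big((V^z)^{\mu_l}\phi_{\nu_l},\,(V^w)^{\mu_l'}\phi'_{\nu'_l}\big).\tag{B.5}$$

The coefficients of the polynomials $m_l$ depend only on $\lambda$, and they do so polynomially.

Both entries of each pairing vanish to order $M$ at collisions. The right side is therefore meromorphic for $\operatorname{Re}\lambda_{ij}>-M$, and it provides the continuation of (3.6). The kernel properties persist under continuation. For a given real non-resonant $\lambda$, choose $M>\max|\lambda_{ij}|$. Each pairing is then an inner product $\langle f_l(z),g_l(w)\rangle$ in $L^2(\mathbb T)$, with $f_l=\psi(z)\,(V^z)^{\mu_l}\phi_{\nu_l}$ and similarly for $g_l$. These vectors are bounded for $z,w\in h$.

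Finally, composition with $\gamma^{-1}$ maps $\mathcal E_z^M$ to $\mathcal E_{\gamma z}^M$. Since $u_i$ transforms into $u_i/(cz+d)$, it intertwines the operators $V_i$ and $R_i$ up to phases $e^{\pm i\arg(cz+d)}$. We may thus obtain (B.4) at $\gamma z$ and $\gamma'w$ by transport from $z,w\in h$. Using $\psi(\gamma z)\,(\phi\circ\gamma^{-1})=\rho(\gamma)(\psi(z)\phi)$ in (B.5) gives (3.8).
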